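\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{times}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\def\poly{\mathop{\rm poly}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the Cost of Turning an Allocation into an Equilibrium\\ in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $m$ items are sold by simultaneous second price auctions to $n$ bidders with submodular valuations. Dobzinski, Fu and Kleinberg showed that when $n$ is constant, any allocation can be turned in polynomial time into a pure no-overbidding equilibrium with at least the same welfare. For general $n$ their algorithm is pseudo-polynomial.

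We show that the general problem requires $m^{\Omega(\log m/\log\log m)}$ bits of communication, even for randomized protocols and even when all values are $O(m)$-bit integers. Hence no kind of query leads to a polynomial time algorithm. We also show that pseudo-polynomial time is unnecessary: for any number of bidders, the dependence on the largest value $W$ can be reduced from linear to $W^{o(1)}$.
\end{abstract}

\section{Introduction}

A simple way to sell many items is to run a separate auction for each of them. Christodoulou, Kov\'acs and Schapira \cite{CKS08} showed that with second price auctions and submodular bidders, every pure equilibrium without overbidding obtains half of the optimal welfare, and some equilibrium obtains all of it. Good equilibria therefore exist. Since good allocations can be computed efficiently \cite{V08}, one would like a general method that takes a good allocation and returns an equally good equilibrium. This paper is about the cost of such a method.

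\vspace{0.1in}\noindent\textbf{The Setting.} There are $m$ items and $n\ge 2$ bidders. Bidder $i$ has a valuation $v_i$ that is monotone, satisfies $v_i(\emptyset)=0$, and is submodular: the marginal value $v_i(j|S)=v_i(S+j)-v_i(S)$ does not increase as $S$ grows. Values are integers, and $W\geq 2$ is an upper bound on the value of any single item. An \emph{allocation} $(S_1,\dots,S_n)$ is a partition of the items, and its \emph{welfare} is $\sum_i v_i(S_i)$.

Each bidder submits a bid $b_i(j)\ge 0$ for each item. An item goes to a highest bidder, who pays the second highest bid. Bids must satisfy \emph{no overbidding}: $\sum_{j\in T}b_i(j)\le v_i(T)$ for every bundle $T$. An \emph{equilibrium} is a pure Nash equilibrium in such bids, together with a way of breaking its ties. In the \emph{conversion problem} we are given an allocation and must find an equilibrium with at least its welfare.

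\vspace{0.1in}\noindent\textbf{Our Goal: Conversion with Many Bidders.} Dobzinski, Fu and Kleinberg \cite{DFK15} solved the conversion problem with $\poly(m,n)\cdot m^n$ value queries, which is polynomial for constant $n$. They also gave a polynomial algorithm for budget additive bidders. For general submodular bidders they gave an algorithm that makes $\poly(m,n)\cdot W$ queries.

Later work obtains polynomial time by asking for less. Anshelevich and Sekar \cite{AS15} compute a $(1+\epsilon)$-approximate equilibrium with a $1-1/e$ fraction of the optimal welfare. D\"utting and Kesselheim \cite{DK17} bound the welfare of best-response dynamics that need not have converged. The greedy algorithm ends in an exact equilibrium \cite{CKS08}, and in a random order it obtains a $0.5096$ fraction of the optimum \cite{BFFG19}, but it does not preserve the welfare of a given allocation.

Our main result is that the restriction on the number of bidders in \cite{DFK15} cannot be removed, whatever queries are allowed.

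\vspace{0.1in}\noindent\textbf{Theorem: } There is a constant $c$ such that, for $\log^c m\le n\le m$, every randomized protocol for the conversion problem communicates $n^{\Omega(\log m/\log\log m)}$ bits. This holds even if $W=2^{O(m)}$.

\vspace{0.1in}\noindent The bound is superpolynomial as soon as $n=\log^{\omega(1)}m$. Since the values have $O(m)$ bits, it rules out running time $\poly(m,n,\log W)$ with value queries, demand queries, or any other query that has a short answer. On the positive side, we improve the pseudo-polynomial bound of \cite{DFK15}.

\vspace{0.1in}\noindent\textbf{Theorem: } For every integer $r\ge1$, the conversion problem can be solved deterministically with $(rnm)^{O(r)}\cdot W^{1/r}$ value queries. For the best $r$ this is $\poly(m,n)\cdot 2^{O(\sqrt{\log W\cdot\log(nm\log W)})}$.

\vspace{0.1in}\noindent\textbf{The Freedom to Concede.} An allocation whose welfare cannot be improved by moving one item is the outcome of an equilibrium. Finding such a local optimum is hard: Babaioff, Dobzinski and Oren \cite{BDO18} proved a query lower bound, and Babichenko, Dobzinski and Nisan \cite{BDN19} proved an exponential communication lower bound. These results do not carry over to equilibria. They hold for two bidders, where conversion is easy.

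The difference is that an algorithm chooses how a bidder's value is divided among his bids. Suppose that a bidder bids little on item $j$ because he also holds a substitute $j'$, and that other bidders want both items. The algorithm can let $j$ be stolen, which raises the price of $j$ slightly. It can also \emph{concede} $j'$, possibly at a lower price than before, which leaves room for a much higher bid on $j$. Our algorithm balances these two options.

A hard instance must defeat both. We first build a ``counter'' that forces an algorithm to solve a hard local search problem unless it concedes many items. We then make these items the parts of a smaller hard instance. Conceding them restores that instance to its starting position, and the algorithm has to work through it again. We use the local search bound of \cite{BDN19}, which builds on \cite{GP14}, as a black box. The counter follows the familiar pattern of running a smaller instance twice with a reset in between, as in exponential constructions for congestion games \cite{SV08}.

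\vspace{0.1in}\noindent\textbf{What Remains Open.} Our two bounds do not meet, and we were unable to prove an exponential communication lower bound. Also, our lower bound concerns conversion without any loss. It does not exclude finding, in polynomial time, an exact equilibrium with a $1-\epsilon$ fraction of the given welfare.

\section{An Algorithm for Any Number of Submodular Bidders}\label{sec:alg}

Fix an allocation. For $j\in S_i$ let $q_j=\max_{k\ne i}v_k(j|S_k)$, and write $q(T)=\sum_{j\in T}q_j$. The following characterization is implicit in \cite{CKS08,DFK15} and is proved in the appendix.

\begin{lemma}\label{lem:char}
An allocation is the outcome of an equilibrium if and only if $q(T)\le v_i(T)$ for every $i$ and every $T\subseteq S_i$. In that case, one equilibrium has each bidder bid $q_j$ on his own items and $0$ on the rest.
\end{lemma}

The algorithm maintains an allocation and integer prices $p_j$, possibly negative, such that
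\begin{equation}\label{eq:inv}
p(U)\le v_i(U)\qquad\text{for all $i$ and all } U\subseteq S_i .
\end{equation}
The \emph{gap} of $j\in S_i$ is $g_j=v_i(\{j\})+1-p_j$, which is at least $1$. Let $P=m(4rnm^2)^r$.

\vspace{0.075in}\noindent\textbf{The Steal-or-Concede Procedure}
\begin{enumerate}
\item Start with the given allocation. Order each bundle arbitrarily, and let $p_j$ be the marginal value of $j$ given its predecessors.
\item\label{st:steal} \emph{Steal.} If some item has $q_j-p_j\ge g_j/P$, give it to a bidder who attains $q_j$, set $p_j=q_j$, and repeat this step.
\item\label{st:test} Look for a bidder $i$ and a set $T\subseteq S_i$ with $q(T)>v_i(T)$. If there is none, stop.
\item\label{st:concede} \emph{Concede.} Let $\delta=\sum_{j\in T}\max\{0,q_j-p_j\}$, and let $j'\in T$ maximize $p_j-v_i(j|T-j)$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Lower the price of every item of $S_i\setminus T$ by $\delta$.
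\item Raise the prices in $T-j'$ one at a time, each as far as the constraints $p(U)\le v_i(U)$ for $U\subseteq T-j'$ allow.
\item Give $j'$ to a bidder who attains $q_{j'}$, set $p_{j'}=q_{j'}$, and return to Step \ref{st:steal}.
\end{enumerate}
\end{enumerate}

Step \ref{st:steal} is the steal of \cite{DFK15}, with the stolen item placed last in its new owner's order. Steps \ref{st:test} and \ref{st:concede}(b) are submodular minimization problems, which take polynomially many value queries \cite{GLS88}. After Step \ref{st:concede}(b) every item of $T-j'$ lies in a tight set. Tight sets are closed under union, so $p(T-j')=v_i(T-j')$ at that point.

\begin{claim}\label{cl:concede}
In Step \ref{st:concede}, let $G=\max_{j\in T}g_j$. Then $1\le\delta< G/(4rnm^2)^r$. No price falls by more than $\delta$, and the prices in $T-j'$ rise by at least $G/(2m)$ in total. Every step preserves \eqref{eq:inv}.
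\end{claim}
\begin{proof}
Write $v=v_i$, and let $p$ denote the prices before the step. No steal is available, so $\delta<mG/P$. Moreover
\[
p(T)\le v(T)<q(T)\le p(T)+\delta .
\]
Hence $\delta\ge1$ and $v(T)-p(T)\le\delta$. Since $q(T)>p(T)$, we also have $p_j-q_j\le\delta$ for each $j\in T$. So no price falls by more than $\delta$.

Let $\mu_j=v(j|T-j)$, and let $j^*\in T$ have gap $G$. By \eqref{eq:inv}, $\mu_{j^*}\le p(T)+\delta-p(T-j^*)=p_{j^*}+\delta$. By submodularity, $v(T)\ge v(\{j^*\})+\sum_{j\in T-j^*}\mu_j$. Therefore
\[
\sum_{j\in T}(p_j-\mu_j)\ \ge\ v(\{j^*\})-\mu_{j^*}-\delta\ \ge\ G-1-2\delta\ \ge\ G/2 ,
\]
where the last step uses $1\le\delta\le G/8$. The total rise is $v(T-j')-p(T-j')\ge p_{j'}-\mu_{j'}\ge G/(2m)$.

It remains to check \eqref{eq:inv} for the new prices $p'$. Let $U_1\subseteq T-j'$ and $\emptyset\neq U_2\subseteq S_i\setminus T$. Then $p(U_2)\le v(T\cup U_2)-p(T)\le v(T\cup U_2)-v(T)+\delta$, and so
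\[
p'(U_1\cup U_2)\le v(U_1)+v(T\cup U_2)-v(T)\le v(U_1\cup U_2).
\]
Finally, a bidder who receives an item, here or in Step \ref{st:steal}, receives it at its marginal value given his whole bundle. By submodularity this preserves \eqref{eq:inv}.
\end{proof}

\begin{theorem}\label{thm:alg}
The procedure solves the conversion problem after at most $rnmP(W+1)^{1/r}$ steals and concessions.
\end{theorem}
\begin{proof}
Initially the sum of prices equals the given welfare. It rises in a steal. It also rises in a concession, since $G/(2m)>m\delta$. By \eqref{eq:inv} the final welfare is at least the final sum of prices. By Lemma \ref{lem:char} the final allocation is the outcome of an equilibrium.

To count the steps, consider
\[
\Psi=\sum_{j}\sum_{i}\big(\max\{0,\ v_i(\{j\})+1-p_j\}\big)^{1/r}.
\]
It is non-negative and initially at most $nm(W+1)^{1/r}$. Raising a price increases no term. In a steal of $j$, the term of $j$ and its old owner falls by at least $\frac1r g_j^{1/r-1}\cdot g_j/P\ge 1/(rP)$, by concavity.

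In a concession, the raised items have gaps at most $G$. Their terms for bidder $i$ thus fall by at least $\frac1rG^{1/r-1}\cdot\frac{G}{2m}=G^{1/r}/(2rm)$ in total. Since $x^{1/r}$ is subadditive, the lowered prices add at most $nm\,\delta^{1/r}\le G^{1/r}/(4rm)$ to $\Psi$. So $\Psi$ falls by at least $1/(4rm)\ge1/(rP)$ in this case as well.
\end{proof}

Taking $r=\lceil\sqrt{\log W/\log(nm\log W)}\,\rceil$ gives the second bound stated in the introduction.

\section{An Impossibility Result for Submodular Valuations}\label{sec:lb}

\begin{theorem}\label{thm:lb}
There are constants $c,\gamma>0$ such that the following holds for all large $m$ and all $n$ with $\log^c m\le n\le m$. Every randomized protocol that solves the conversion problem with probability $2/3$ communicates at least $n^{\gamma\log m/\log\log m}$ bits. This holds even if $W=2^{O(m)}$, the valuations are held by just two parties, and the given allocation is fixed in advance.
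\end{theorem}

We reduce from the following problem. Alice has a function $f:\{0,1\}^D\to\{1,\dots,2^D\}$, and Bob has a non-empty set $V\subseteq\{0,1\}^D$. A \emph{solution} is a vertex $x\in V$ such that $f(x)\ge f(y)$ for every hypercube neighbor $y\in V$ of $x$.

\begin{theorem}[\cite{BDN19}]\label{thm:bdn}
The randomized communication complexity of finding a solution is $\Omega(2^{D/2})$.
\end{theorem}

This is the problem called \textsc{VetoLS} in \cite{BDN19}, on the hypercube. We have replaced the values of $f$ by their ranks, which does not change the solutions. Call a pair $(x,\tau)$ \emph{valid} if $x\in V$ and $f(x)\ge\tau$. Bob begins by sending some $x_0\in V$, so $(x_0,1)$ is valid.

The proof has four parts. Part I replaces valuations by constraints and costs. Part II shows how to change the constraints over time according to a script. Part III builds the counter, and Part IV makes concessions expensive.

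\subsection{Proof part I: rules and costs}

A \emph{rule} $\FF$ on a set of items gives each bidder $i$ a family $F_i$ of bundles that is closed under taking subsets. The family may be empty. A \emph{placement} is a tuple $S$ of disjoint bundles that need not cover all items. It \emph{obeys} $\FF$ if $S_i\in F_i$ for all $i$. Moving $j\in S_i$ to $k\ne i$ is \emph{legal} if $S_k+j\in F_k$. Items are \emph{pinned} if each is allowed at just one bidder and is otherwise unconstrained. Rules on disjoint sets of items are combined by imposing each of them separately.

Each bidder also has a cost function
\[
c_i(U)=\sum_{j\in U}a_i(j)+\sum_{\{j,j'\}\subseteq U}w_i(j,j'),
\]
with non-negative integer \emph{single costs} $a_i$ and \emph{pair costs} $w_i$. Costs that we do not specify are zero.

\begin{definition}
Let $S$ be an allocation that obeys $\FF$. The \emph{escape cost} $e(j)$ is the least marginal cost $c_k(j|S_k)$ of a legal move of $j$, or $\infty$ if there is none. The allocation is \emph{stable} if $\sum_{j\in T}e(j)\ge c_i(T)$ for all $i$ and all $T\subseteq S_i$.
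\end{definition}

Call a legal move of $j$ from $i$ to $k$ \emph{cheap} if $c_k(j|S_k)<a_i(j)$. Taking $T=\{j\}$ shows that a stable allocation has no cheap move.

\begin{lemma}\label{lem:val}
Suppose that an allocation $S^0$ obeys $\FF$. Let $\Gamma$ be an integer greater than the sum over all bidders of the cost of holding all $m$ items. Let $H=\Gamma2^{m+1}$, and define
\[
v_i(U)=H|U|-c_i(U)-\Gamma\,2^{|U|}\cdot\mathbf 1[U\notin F_i].
\]
These valuations are normalized, monotone and submodular. The allocation of any equilibrium with at least the welfare of $S^0$ obeys $\FF$ and is stable.
\end{lemma}

The proof is in the appendix. From now on we work only with rules and costs.

\subsection{Proof part II: scripts}

\begin{definition}
A \emph{script} on items $X$ and bidders $N$ is a rooted tree with a rule $\FF(z)$ at each node $z$. Each edge from $z$ to a child $z'$ has a \emph{speaker} $i\in N$, and $F_k(z)\subseteq F_k(z')$ for all $k\ne i$. A placement is \emph{stuck at $z$} if it obeys $\FF(z)$ but obeys the rule of no child of $z$.
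\end{definition}

We \emph{compile} a script into a single rule $\GG$ by adding one bidder $h$, the \emph{hub}, and some new items called \emph{tokens}. Each token has an \emph{origin} and a \emph{target}, and no other bidder may hold it. A token \emph{can advance} if it is at its origin and may legally move to its target. The hub holds only tokens.

Suppose that the script has depth at most $\Lambda$ and out-degree at most $\Delta$. For each depth $\kappa\in[\Lambda]$, child number $\sigma\in[\Delta]$ and bidder $i\in N$ there are
\begin{itemize}
\setlength{\itemsep}{0pt}
\item a \emph{notice} $(\kappa,\sigma,i)$, with origin $i$ and target $h$;
\item a \emph{request} $(\kappa,\sigma,i)$ and a \emph{receipt} $(\kappa,i)$, both with origin $h$ and target $i$.
\end{itemize}
This makes at most $3|N|\Lambda\Delta$ tokens. Identify a node $z$ with its sequence of child numbers $(\sigma_1,\dots,\sigma_{|z|})$. The \emph{notices of $z$} are the notices $(\kappa,\sigma_\kappa,i)$ with $\kappa\le|z|$ and $i\in N$. We define a family for each bidder and each node.
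\begin{itemize}
\item $G_h(z)$ consists of the bundles that contain no notices other than those of $z$, and no receipt of depth less than $|z|$. If $z$ is not the root, they must also omit the request $(|z|,\sigma_{|z|},i)$, where $i$ is the speaker of the edge into $z$.
\item For $i\in N$, $G_i(z)$ consists of the bundles $U$ such that $U\cap X\in F_i(z)$, $U$ contains no notice of $z$, and all receipts and requests in $U$ have depth at most $|z|$. There is one exception: $U$ may contain the request $(|z|+1,\sigma,i)$ if $i$ is the speaker of the edge to the $\sigma$-th child $z'$ of $z$ and $U\cap X\in F_i(z')$.
\end{itemize}
All these families are closed under taking subsets. The compiled rule is $G_i=\bigcup_zG_i(z)$. Observe that $G_i$ depends only on the tree and on the families of bidder $i$ himself. Whenever we consider a placement for a compiled rule, we assume that all its tokens are placed. We write $S|X$ for the restriction of $S$ to $X$.

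\begin{lemma}\label{lem:script}
\begin{enumerate}
\item A placement that obeys the rule of the root, extended by putting all tokens at their origins, obeys $\GG$.
\item Let $S$ obey $\GG$. If $S_h\in G_h(z)$, then $S|X$ obeys $\FF(z)$. If $S_i\in G_i(z)$ for some $i\in N$, then $S|X$ obeys the rule of $z$ or of a child of $z$.
\item Let $S$ obey $\GG$, and suppose that no token can advance. Then the hub holds exactly the notices of some node $z$, every bidder $i$ (including $h$) has $S_i\in G_i(z)$, and $S|X$ is stuck at $z$. Every move that is legal for $S|X$ under $\FF(z)$ is legal for $S$ under $\GG$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part holds with every bidder using his family for the root.

For the second part, take any nodes $z$ and $z_i$ with $S_h\in G_h(z)$ and $S_i\in G_i(z_i)$. Bidder $i$ lacks his notices of $z_i$, so the hub holds them. Hence $z_i$ is $z$ or an ancestor of $z$. The hub lacks the receipts of depth less than $|z|$, so bidder $i$ holds his. Hence $z_i$ is $z$ or its parent.

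If $z_i=z$, then $S_i\cap X\in F_i(z)$. The same holds if $z_i$ is the parent and $i$ is not the speaker of the edge into $z$, by the definition of a script. If $z_i$ is the parent and $i$ is the speaker, then $i$ holds the request that the hub omits, and again $S_i\cap X\in F_i(z)$. So $S|X$ obeys $\FF(z)$, which proves both statements.

For the third part, keep these nodes. The hub may legally take any notice of $z$, so it holds all of them. It follows that $S_i\in G_i(z)$ for every $i$. Each bidder may then legally take his receipts of depth at most $|z|$, so the hub has none of those.

Suppose that $S|X$ obeys the rule of the $\sigma$-th child $z'$, and let $i$ be the speaker of that edge. Bidder $i$ may legally take the request $(|z|+1,\sigma,i)$, so he holds it. Then $S_h\in G_h(z')$, and the notice $(|z|+1,\sigma,i)$ can advance. This contradiction shows that $S|X$ is stuck at $z$.

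In particular, no bidder of $N$ holds a request of depth $|z|+1$. A move that is legal under $\FF(z)$ therefore keeps its receiver $k$ within $G_k(z)$.
\end{proof}

We will use the third part as follows. Suppose that the tokens have no pair costs and cost more at their origins than at their targets. In a stable allocation for $\GG$ no token can advance. Hence \emph{a stable allocation for $\GG$ restricts to an allocation that is stuck at some node $z$ and is stable for $\FF(z)$}.

Our scripts are made of four operations. A placement is stuck \emph{within} an operation if it is stuck at a node whose outgoing edges belong to that operation.

\begin{description}
\item[Relaxing.] This is a single edge along which no family loses a member. No placement is stuck within it.

\item[Announcing.] Suppose that the family of bidder $i$ has subfamilies $A_w$, each closed under taking subsets, indexed by the strings $w$ of some fixed length. We attach a complete binary tree with speaker $i$. At each non-empty prefix, his family is the union of the $A_w$ over the strings with that prefix. A placement can be stuck within this operation only at its first node, and only if $S_i$ is in no $A_w$. Several bidders may have such trees attached to the same node.

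\item[Confirming.] This is a single edge on which a bidder confirms a statement about the input. If the statement is true, nothing changes. If it is false, his family is empty at every node below the edge, whatever the later operations say.

\item[Transferring.] Each item of a set $Y$ is given a destination. The first edge \emph{opens} the destinations: each may add any of its designated items to any bundle in its family. Then, one edge per bidder, we \emph{close} each bidder to the items of $Y$ that are not designated for him, by deleting all bundles that contain one. At the end $Y$ is pinned at the destinations. If a placement is stuck within a transfer, then some item of $Y$ is away from its destination, and moving it there is legal.
\end{description}

\subsection{Proof part III: the counter}

A machine is a compiled script that takes a valid pair and produces a better one.

\begin{definition}
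A \emph{machine of gain $g$} has a set of items, a set of bidders that includes a hub $h$ and two bidders $a$ and $b$, and a \emph{start allocation}. For each pair $(x,\tau)$ it has a rule $\FF$, subfamilies $O_y\subseteq F_h$ closed under taking subsets (one for each vertex $y$), and a \emph{decoder} that maps placements to vertices. We require the following.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(M1)] The start allocation obeys the rule, for every $(x,\tau)$.
\item[(M2)] If $(x,\tau)$ is valid, $S$ obeys the rule, and $S_h\in O_y$, then $(y,\tau+g)$ is valid.
\item[(M3)] Each $F_i$ is determined by $f$ alone or by $V$ alone: by $f$ for $a$, and by $V$ for $b$. Everything else is public.
\end{enumerate}
A placement is \emph{finished} if $S_h\in O_y$ for some $y$. It is \emph{solving} if the decoder maps it to a solution.
\end{definition}

A script can \emph{call} a machine on $(x,\tau)$ when the machine's items are pinned at its start allocation. It first relaxes the pinning to the machine's rule, which is possible by (M1). We call the resulting node \emph{running}. The machine's hub then announces a vertex $y$, using the families $O_y$. Finally $a$ confirms that $f(y)\ge\tau+g$, and $b$ confirms that $y\in V$. We say that the call \emph{returns} $y$.

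If $(x,\tau)$ is valid, then by (M2) a placement stuck within the call is stuck at the running node, and its restriction to the machine is not finished. Also, a node after the call can be obeyed only if $(y,\tau+g)$ is valid.

Every machine below is obtained by compiling a script in which some leaves are labelled by vertices. We let $O_y$ be the union of $G_h(z)$ over the leaves $z$ labelled $y$. The decoder reads a node from the hub's notices and, if that node is running, applies the decoder used there. Properties (M1) and (M2) will follow from the first two parts of Lemma \ref{lem:script} and the confirmations. Property (M3) holds because the trees are public.

\vspace{0.1in}\noindent\textbf{One Step of Local Search.} The machine $\KK_0$ comes from a script with bidders $a,b$ and no items. Bidder $b$ announces which neighbors of $x$ lie in $V$. Bidder $a$ then announces one of these neighbors $y$ with $f(y)>f(x)$, and the leaf is labelled $y$. In both announcements $A_w=\{\emptyset\}$ if $w$ is as described, and $A_w$ is empty otherwise. The decoder of $\KK_0$ always returns $x$.

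This machine has gain $1$. Suppose that $(x,\tau)$ is valid and no token can advance. By Lemma \ref{lem:script}, the placement is stuck either at a labelled leaf or at the start of $a$'s announcement. So it is finished or solving.

\vspace{0.1in}\noindent\textbf{Doubling.} For $d=1,\dots,D$ we define a machine $\KK_d$ of gain $2^d$. Its set of bidders $N_d$ consists of $N_{d-1}$, a new bidder called \emph{depot $d$}, and a new hub. Thus $|N_d|\le\nu:=2D+3$.

The items of $\KK_d$ are those of $\KK_{d-1}$, the tokens of its own script, and new items called \emph{keys}. The new keys and tokens have \emph{level} $d$, and the tokens of $\KK_0$ have level $0$. Each bidder of $N_{d-1}$ is the \emph{home} of the same number $t_d$ of level-$d$ keys, where $1\le t_d\le B$ and $B$ is a parameter. In the start allocation keys are at home and tokens are at their origins. The script for $(x,\tau)$ is as follows.
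\begin{enumerate}
\setlength{\itemsep}{0pt}
\item With the level-$d$ keys pinned at home, call $\KK_{d-1}$ on $(x,\tau)$. Let it return $y$.
\item Transfer all items of level less than $d$ to depot $d$.
\item Transfer the level-$d$ keys to depot $d$.
\item For $\ell=d-1,\dots,0$, transfer the items of level $\ell$ to their start positions.
\item Call $\KK_{d-1}$ on $(y,\tau+2^{d-1})$, and label the leaf by the vertex returned.
\end{enumerate}
The \emph{counter} is $\KK_D$. It has $\poly(D)$ tokens, and they do not depend on the keys. Moreover, if we delete one level-$d$ key from each home, the rule of the resulting counter is the old rule with these keys forbidden. This holds at each node of each script, and compilation preserves it.

The purpose of the level-$d$ keys is to make all lower items more expensive during the first call, so that these items later want to return to the start. Let $\omega=8B$. For an item $j$ of level $\ell$ and a bidder $i$, define
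\[
\beta_i(j)=\begin{cases}
\omega^d/2&\text{if $i$ is depot $d$ for some $d>\ell$},\\
0&\text{if $j$ is a token with target $i$, or $j$ is a key and $i$ is depot $\ell$},\\
1&\text{otherwise.}
\end{cases}
\]
Given a placement $S$, the \emph{charge} for $j$ at $i$ is
\[
\chi_i(j)=\beta_i(j)+\sum_{d>\ell\,:\ i\in N_{d-1}}\omega^d\cdot\big|\{\text{level-$d$ keys in }S_i\}\big| .
\]
Charges are integers. If the rule of $\KK_d$ is obeyed, each bidder $i\in N_{d'-1}$ holds at most $B$ keys of level $d'$, so every charge in $\KK_d$ is at most $(2B+1)\omega^d<\omega^{d+1}/2$.

A legal move of $j$ from $i$ to $k$ is \emph{good} if $\chi_k(j)<\chi_i(j)$ and, in case $j$ is a key of level $\ell$ and $k\in N_{\ell-1}$, bidder $k$ holds no item of level less than $\ell$.

\vspace{0.1in}\noindent\textbf{Alarms.} Keys may be conceded, so we must handle placements in which some keys are missing. For each key $u$ with home $i$ we define a subfamily $A_u$ of $i$'s family in $\KK_d$. Call a node of the script of $\KK_d$ \emph{guarded} if the level-$d$ keys are pinned at home at that node and at all its children.
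\begin{itemize}
\setlength{\itemsep}{0pt}
\item If $u$ has level $d$, then $A_u$ consists of the bundles that omit $u$ and lie in $G_i(z)$ for some guarded node $z$.
\item Otherwise, $A_u$ consists of the bundles that lie in $G_i(z)$ for some running node $z$ and whose restriction to $\KK_{d-1}$ lies in the family $A_u$ of that call.
\end{itemize}
These families are closed under taking subsets. A placement \emph{raises an alarm for $u$} if the home of $u$ has a bundle in $A_u$.

\begin{lemma}\label{lem:counter}
Let $S$ be a placement that contains all tokens of $\KK_d$ and obeys its rule for $(x,\tau)$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item If $S$ raises an alarm for $u$, then no bidder of $N_d$ holds $u$.
\item If $(x,\tau)$ is valid, then $S$ is finished, is solving, raises an alarm, or has a good move.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$. The case $d=0$ was shown above, since advancing a token is a good move.

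For the first part, let $z$ be the node given by the definition of $A_u$. By Lemma \ref{lem:script}, the items of the script obey the rule of $z$ or of a child of $z$. If $u$ has level $d$, it is thus allowed only at home, and it is not there. Otherwise $z$ is running, and its children have smaller families than $z$. So the rule of $z$ is obeyed. This rule allows $u$ only within $N_{d-1}$, and the induction hypothesis applies.

For the second part, suppose that there is no alarm and no good move. No level-$d$ token can advance, so Lemma \ref{lem:script} gives a node $z$ at which the placement is stuck, and moves that are legal at $z$ are legal in $\KK_d$. If $z$ is a leaf, then $S$ is finished. If the placement is stuck within step 1 or 2, then $z$ is guarded, and since there is no alarm, every bidder of $N_{d-1}$ holds his $t_d$ keys of level $d$. We go over the steps.

\vspace{0.05in}\noindent\textbf{Steps 1 and 5.} The call has valid parameters, $z$ is running, and the restriction to $\KK_{d-1}$ is not finished. It raises no alarm either. The level-$d$ keys add the same amount to the charges at all bidders of $N_{d-1}$, namely $t_d\omega^d$ in step 1 and $0$ in step 5. Hence a good move for $\KK_{d-1}$ would be good for $\KK_d$. By induction the restriction is solving, and so is $S$.

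\vspace{0.05in}\noindent\textbf{Step 2.} Some item can legally move from a bidder of $N_{d-1}$, where its charge is at least $\omega^d$, to depot $d$, where it is $\omega^d/2$. This move is good.

\vspace{0.05in}\noindent\textbf{Step 3.} Some level-$d$ key can legally move from charge $1$ to charge $0$ at depot $d$. This move is good.

\vspace{0.05in}\noindent\textbf{Step 4.} Some item of level $\ell$ can legally move from depot $d$, at charge $\omega^d/2$, to its start position. No level-$d$ key is there, so its new charge is less than $\omega^d/2$. The items of level less than $\ell$ are still pinned at the depot. This move is good.

\vspace{0.05in}\noindent The last three cases contradict our assumption, so $S$ is finished or solving.
\end{proof}

\subsection{Proof part IV: making concessions expensive}

\begin{definition}
A machine with public costs, the same for all $(x,\tau)$, is \emph{hard} if for every valid $(x,\tau)$, every stable allocation for its rule is finished or solving.
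\end{definition}

The machine $\KK_0$ is hard if each token costs $1$ at its origin and $0$ at its target. The next lemma is the heart of the proof. It multiplies the gain by $R$, while $R$ enters the size only through additive terms. The \emph{total cost} of a machine is the sum over its bidders of the cost of holding all items.

\begin{lemma}\label{lem:amp}
Let $\MM$ be a hard machine of gain $g$, with $\mu$ items, $\eta$ bidders and total cost at most $C$. Let $D\geq2$ and $R\ge1$. There is a hard machine $\MM'$ of gain $Rg$ with $\eta'\le\eta+RQ$ bidders and at most $Q(\mu+R\eta'^2)$ items, where $Q=(D+\log\mu)^{O(1)}$. Its total cost is at most $(C+1)(DR\mu\eta)^{O(D^2)}$.
\end{lemma}

\noindent\textbf{Items and Bidders.} Let $X$ be the set of items of $\MM$. For each level $d\in[D]$ we take $\nu$ disjoint copies of $X$ and use all their items as level-$d$ keys. Set $B=\nu\mu$. We also take one set of tokens for the counter. These keys and tokens are the \emph{counter items}.

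There are $R$ \emph{stages}. Let $J=D\lceil2\nu\ln B\rceil$. Each stage has its own bidders: $J+1$ \emph{stores}, $J$ \emph{frames}, and one \emph{shelf}. Each store and each shelf is a single bidder, and each frame is a copy of $N_D$. Number all stores consecutively, stage by stage, from $1$ to $Z=R(J+1)$. Frame $s$ lies between stores $s$ and $s+1$ of the same stage. In addition there is one copy of the bidders of $\MM$, shared by all stages. The hubs and tokens of two more scripts are added below.

\vspace{0.1in}\noindent\textbf{Costs.} Let $\Omega=\omega^{D+1}$, $\Theta=2\Omega Z$ and $o_s=2\Omega(Z-s)$. Define scales by $\lambda_D=C+1$ and
\[
\lambda_\ell=\lambda_{\ell+1}\cdot\big(DB(\Theta+1)+1\big)\qquad(0\le\ell<D).
\]
A counter item $j$ of level $\ell$ has the following single costs.
\begin{center}
\begin{tabular}{ll}
at store $s$: & $\lambda_\ell(o_s+\Omega)$\\
at bidder $i$ of frame $s$: & $\lambda_\ell(o_s+\beta_i(j))$\\
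at a shelf (keys only): & $\lambda_\ell(\Theta+1)$\\
at a bidder of $\MM$ (keys only): & $\lambda_\ell\Theta$ plus its single cost in $\MM$
\end{tabular}
\end{center}
At the bidders of $\MM$, keys from the same copy of $X$ have the pair costs of $\MM$. At a frame bidder $i\in N_{d-1}$, a level-$d$ key and a counter item of level $\ell<d$ have pair cost $\lambda_\ell\omega^d$. Thus a bundle of counter items at frame $s$ costs the sum of $\lambda_\ell(o_s+\chi_i(j))$ over its items. The following facts are immediate, using that charges are less than $\Omega$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(C1)] A legal move from store $s$ to a bidder of frame $s$ is cheap, if that bidder holds no counter item of a lower level and at most $B$ keys of each level.
\item[(C2)] A legal move to store $s+1$ is cheap if it comes from a store or frame numbered at most $s$, from a shelf, or from a bidder of $\MM$.
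\item[(C3)] A legal move from a shelf to a bidder of $\MM$ is cheap, if that bidder holds keys from the same copy of $X$ only.
\end{enumerate}

\begin{claim}\label{cl:good}
Suppose that some frame is governed by the rule of the counter, and that a shelf may hold any set of keys. Then a stable allocation has no good move in that frame.
\end{claim}
\begin{proof}
Consider a good move of a level-$\ell$ item $j$ from $i$ to $k$ in frame $s$. Let $T$ consist of $j$ and all keys of level greater than $\ell$ in $S_i$. Then $c_i(T)\ge\lambda_\ell(o_s+\chi_i(j))$.

Since the move is good, $j$ has pair costs at $k$ only with keys of higher levels. So
\[
e(j)\le\lambda_\ell(o_s+\chi_k(j))\le\lambda_\ell(o_s+\chi_i(j))-\lambda_\ell .
\]
Every other item of $T$ can escape to the shelf. There are at most $DB$ of them, so their escape costs sum to less than $\lambda_\ell$, by the choice of the scales. Hence $T$ violates stability.
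\end{proof}

\vspace{0.05in}\noindent\textbf{The Collecting Script.} This script runs on the counter items and the bidders of one stage. At every node the shelf may hold any set of keys, and transfers never close it. Apart from this, all items start pinned at the first store of the stage. A key is \emph{collected} once the shelf is the only bidder that may hold it. Let $s$ be the number of the first store.
\begin{enumerate}
\item Let $y_d$ be the number of uncollected keys of level $d$. If some $y_d<\nu$, then one of the $\nu$ copies of $X$ at level $d$ is entirely collected. Stop, and label the leaf by this copy.
\item Otherwise, let $t_d=\lfloor y_d/\nu\rfloor$ for each $d$. Assign $t_d$ distinct uncollected level-$d$ keys to each bidder of $N_{d-1}$ in frame $s$, and call these keys \emph{active}. For $\ell=D,\dots,0$, transfer the active keys and counter tokens of level $\ell$ to their start positions in frame $s$. Relax to the rule of the counter for $(x_0,1)$, with the active keys.
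\item The current node is \emph{running}. Each bidder of the frame may announce an active key $u$ whose home he is, using the families $A_u$. Strings that name no such key get the empty family and lead to unlabelled leaves.
\item Let $u$ be announced, and let $d$ be its level. Close the bidders of the frame to $u$, one edge each, so that $u$ is collected. Relax to undo the announcer's restriction, keeping $u$ forbidden. Transfer one active level-$d$ key of each \emph{other} home to store $s+1$. These keys and $u$ are no longer active. If level $d$ still has active keys, return to step 3.
\item Transfer all counter tokens and uncollected keys to store $s+1$. Increase $s$ by one and return to step 1.
\end{enumerate}

Step 4 removes one key from each home. So in step 3 the frame is always governed by the rule of a counter, with equally many keys at all homes of each level.

Each frame ends after collecting $\lfloor y_d/\nu\rfloor\ge y_d/(2\nu)$ keys of some level $d$. After $J$ frames this has happened $\lceil 2\nu\ln B\rceil$ times for one of the levels, and that level has $y_d\le1$. So the script stops before it runs out of frames.

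\begin{claim}\label{cl:collect}
Let $S$ be an allocation of the counter items that is stuck at a node $z$ of the collecting script and is stable for its rule. Then either $z$ is a labelled leaf, or $z$ is running and the restriction of $S$ to the frame is solving.
\end{claim}
\begin{proof}
If $S$ were stuck within a transfer, it would have a cheap move, by (C1) in step 2 and by (C2) in steps 4 and 5. It cannot be stuck while the frame is being closed to $u$, since by Lemma \ref{lem:counter} no bidder of the frame holds $u$. The rule of an unlabelled leaf cannot be obeyed.

The only other possibility is that $z$ is running and no alarm is raised. There is no good move, by Claim \ref{cl:good}. The counter is not finished, since a pair $(y,1+2^D)$ is never valid. By Lemma \ref{lem:counter} it is solving.
\end{proof}

A stage has $\poly(D,\log B)$ bidders. At most $DB$ keys are collected along any path of the script. So the script has depth $B\cdot\poly(D,\log B)$ and out-degree at most $2\nu$, and compiling it takes $B\cdot\poly(D,\log B)$ tokens.

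Each stage gets its own hub, but \emph{all stages share one set $Y$ of tokens}. In stage $r$, a token of $Y$ costs $2(R-r)+1$ at its origin and $2(R-r)$ at its target. This sharing is what keeps the number of items from being multiplied by $R$.

\vspace{0.1in}\noindent\textbf{The Main Script.} The machine $\MM'$ is compiled from the following script, whose own tokens cost $1$ at their origins and $0$ at their targets. Its bidders $a$ and $b$ are those of $\MM$. At the root, the counter items are pinned at store $1$ and $Y$ is pinned at its origins in stage $1$. Given $(x,\tau)$, set $y^{(0)}=x$. For $r=1,\dots,R$:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Relax to the compiled rule of the collecting script of stage $r$. The hub of the stage announces a copy $X'$ of $X$. The family for $X'$ is the union of its families $G_h(z)$ over the leaves $z$ labelled $X'$.
\item Transfer $X'$ to the start allocation of $\MM$.
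\item Call $\MM$, with $X'$ as its items, on $(y^{(r-1)},\tau+(r-1)g)$. Let it return $y^{(r)}$.
\item If $r<R$, transfer all counter items to the first store of stage $r+1$, and transfer $Y$ to its origins in that stage.
\end{enumerate}
The final leaf is labelled $y^{(R)}$. In step 1 the decoder reads a node of the collecting script from the stage's hub, and applies the decoder of the counter if that node is running.

\begin{proof}[Proof of Lemma \ref{lem:amp}]
The confirmations show that $\MM'$ has gain $Rg$. To see that it is hard, take a stable allocation for a valid $(x,\tau)$. By Lemma \ref{lem:script}, it restricts to an allocation that is stuck at a node of the main script and is stable for the rule there. At a labelled leaf it is finished. Otherwise there are four cases.

\vspace{0.05in}\noindent\textbf{Step 1.} The allocation is stable for the compiled collecting script, and the stage's hub has nothing to announce. Apply Lemma \ref{lem:script} again. The node it gives is not a labelled leaf, so by Claim \ref{cl:collect} the allocation is solving.

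\vspace{0.05in}\noindent\textbf{Step 2.} Some item of $X'$ is away from its destination. The stage's hub has announced $X'$, so by the second part of Lemma \ref{lem:script} this item is on the shelf. By (C3) there is a cheap move, which is a contradiction.

\vspace{0.05in}\noindent\textbf{Step 3.} The call has valid parameters, and the allocation of $X'$ is not finished. The costs of $X'$ differ from those of $\MM$ by one constant per item, the same at all bidders of $\MM$. So the allocation of $X'$ is stable for $\MM$. Since $\MM$ is hard, it is solving.

\vspace{0.05in}\noindent\textbf{Step 4.} There is a cheap move, by (C2) for a counter item and by the costs of $Y$ for a token. This is a contradiction.

\vspace{0.05in}It remains to count. Each stage adds at most $Q$ bidders. The counter items and $Y$ together number at most $Q\mu$. The main script has depth $O(R(\eta'+D))$ and out-degree $2$, so it has at most $QR\eta'^2$ tokens. The bound on the total cost follows from the definition of the scales.
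\end{proof}

\subsection*{Proof of Theorem \ref{thm:lb}}

Logarithms are in base $2$. Fix a constant $c_0\ge2$ such that, whenever $D\le\log^2m$ and $\mu\le m$, the number $Q_0=\log^{c_0}m$ bounds both $Q$ and the number of items of $\KK_0$. Set
\[
R=\lfloor n^{1/10}\rfloor,\qquad k=\left\lfloor\frac{\log m}{4\log Q_0}\right\rfloor,\qquad D=\lfloor k\log R\rfloor\le\log^2m .
\]
Start with $\KK_0$ and apply Lemma \ref{lem:amp} $k$ times. After $\kappa\le k$ applications there are at most $3+\kappa RQ_0\le RQ_0^2$ bidders. This is at most $n$ if $c\ge3c_0$. The numbers of items satisfy $\mu_{\kappa+1}\le Q_0\mu_\kappa+R^3Q_0^5$. By induction,
\[
\mu_\kappa\le(\kappa+1)R^3Q_0^{\kappa+5}\le m^{0.55+o(1)}\le m .
\]
The total cost is $2^{\poly(\log m)}$. We pad the instance to exactly $m$ items and $n$ bidders, using unconstrained items of cost zero and bidders who may hold only such items.

The resulting machine is hard and has gain $R^k\ge2^D$. Use its rule for $(x_0,1)$. No allocation is finished, since $(y,1+R^k)$ is never valid. Hence \emph{every stable allocation is solving}.

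Apply Lemma \ref{lem:val}, with the start allocation as $S^0$. The values are at most $2^{O(m)}$. By (M3), each valuation is known to Alice or to Bob, so they can simulate any protocol for the conversion problem. With $O(m\log n)$ further bits they both learn the allocation of the equilibrium. This allocation is stable, and the decoder gives them a solution.

By Theorem \ref{thm:bdn}, the protocol uses $\Omega(2^{D/2})-O(m\log n)$ bits. Now $2^{D/2}\ge n^{\gamma'\log m/\log\log m}$ for a constant $\gamma'>0$ that depends only on $c_0$. This is at least $m^{\gamma'c}$, so for a large enough constant $c$ the subtracted term is negligible. \qed

\appendix

\section{Missing Proofs}

\subsection*{Proof of Lemma \ref{lem:char}}

Suppose that the inequalities hold. Let each bidder bid $q_j$ on his own items and $0$ elsewhere, and break ties in favor of the owner. Nobody overbids and nobody pays. If bidder $i$ deviates and wins $U$, his profit is
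\[
v_i(U)-q(U\setminus S_i)\ \le\ v_i(S_i)+\sum_{j\in U\setminus S_i}\big(v_i(j|S_i)-q_j\big)\ \le\ v_i(S_i).
\]
So these bids form an equilibrium.

Conversely, consider an equilibrium with allocation $S$. It suffices to show that $b_i(j)\ge q_j$ for $j\in S_i$, since the inequalities then follow from no overbidding. Suppose that $v_k(j|S_k)>b_i(j)$ for some $k\ne i$. Let $\pi_l$ be the highest bid on item $l$ by a bidder other than $k$. At prices $\pi$, bidder $k$ strictly prefers $S_k+j$ to $S_k$.

Let $U$ be an inclusion-minimal maximizer of $v_k(U)-\pi(U)$. Then $v_k(l|U-l)>\pi_l$ for all $l\in U$. Let $k$ bid these marginal values on $U$, and $0$ elsewhere. By submodularity he does not overbid. He wins $U$, and possibly other items at price $0$, so his profit strictly increases. This is a contradiction. \qed

\subsection*{Proof of Lemma \ref{lem:val}}

Since $S^0$ obeys the rule, $\emptyset\in F_i$, and so $v_i(\emptyset)=0$. Every marginal value is at least $H-\Gamma-\Gamma2^m\ge0$.

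The function $c_i$ is supermodular. So is $\phi(U)=2^{|U|}\cdot\mathbf 1[U\notin F_i]$. Indeed, let $j,j'\notin U$ be distinct. If $\phi(U+j)$ or $\phi(U+j')$ is positive, then $U+j+j'\notin F_i$, and
\[
\phi(U+j+j')=2^{|U|+2}\ge\phi(U+j)+\phi(U+j').
\]
Hence $v_i$ is submodular.

An allocation that obeys the rule has welfare greater than $Hm-\Gamma$. Any other allocation has welfare at most $Hm-\Gamma$. So an equilibrium with at least the welfare of $S^0$ obeys the rule.

A legal move of $j$ to $k$ has $v_k(j|S_k)=H-c_k(j|S_k)$, and therefore $q_j\ge H-e(j)$. For $T\subseteq S_i$, Lemma \ref{lem:char} now gives
\[
\sum_{j\in T}\big(H-e(j)\big)\ \le\ q(T)\ \le\ v_i(T)\ =\ H|T|-c_i(T),
\]
which is the stability condition. \qed

\end{document}
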